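\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate[1]{label=(\arabic*),font=\upshape}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mX}{\mathcal{X}}
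\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\KK}{K\!K}
\newcommand{\KKs}{K\!K^{\mathrm{str}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\til}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mattwo}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dens}{dens}

\title{Non-separable $C^*$-algebras\\ and the limits of the Kasparov product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Kasparov product $\KK(A,B)\times\KK(B,C)\to\KK(A,C)$ is constructed under the assumption that $A$ is separable. We show that without this assumption no such product exists, and we determine exactly how far the assumption can be relaxed.
First, we exhibit a unital $C^*$-algebra $\fD$ such that, for all separable $B$ and $C$, the group $\KK(\fD\otimes B,C)$ is a group of homotopy classes of genuine $*$-homomorphisms. It follows that Bott periodicity fails, and that a class in $\KK(B,C)$ can be multiplied with all Kasparov modules if and only if it is represented by an operator which commutes exactly with $B$. For all other classes there is no formula for the product that is independent of the left algebra, even among separable algebras.
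Second, we prove that the Kasparov product exists for all $A$ of density at most $\fm$ if and only if $\fm$ is smaller than the bounding number $\fb$. At $\fb$ it already fails for two unbounded Kasparov modules over commutative algebras. The Baaj-Julg theorem has the same threshold. In particular, the existence of the Kasparov product in density $\aleph_1$ is independent of ZFC.

\medskip\noindent
\emph{Keywords}: The Kasparov product; unbounded $\KK$-theory; non-separable $C^*$-algebras.

\noindent
\emph{Mathematics Subject Classification 2020}: 19K35, 46L80, 03E17.
\end{abstract}

\section{Introduction}

Let $A$, $B$, and $C$ be $\sigma$-unital $C^*$-algebras. The groups $\KK(A,B)$ of Kasparov \cite{Kas80} make sense for all such algebras, and they owe their usefulness to the product
\[
\KK(A,B)\times\KK(B,C)\to\KK(A,C).
\]
From the beginning, this product has come with two caveats: its construction gives no formula for the product operator, and it requires $A$ to be separable. Both stem from the use of Kasparov's technical theorem. The criterion of Connes and Skandalis \cite{CS84} allows one to recognise a product, but existence and uniqueness still rest on that theorem.

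The first caveat is a principal motivation for the unbounded picture of Baaj and Julg \cite{BJ83}. There the product can be written down under smoothness assumptions \cite{Mes14,KL13,BMS16}, whereas it was suggested in \cite{BMS16} that an explicit expression in the bounded picture might not exist. Unbounded products are recognised by Kucerovsky's theorem \cite{Kuc97}, which was extended to Hilsum's half-closed modules \cite{Hil10} by Kaad and Van Suijlekom \cite{KS19} and by Van den Dungen \cite{Dun20}. These recognition theorems are proved by checking the Connes-Skandalis conditions, and so they inherit the second caveat.

Non-separable algebras do occur in index theory, for instance in coarse geometry and in Paschke duality. So far they have been accommodated by changing the theory. Skandalis \cite{Ska88} uses the inverse limit $\KK_{\mathrm{sep}}(A,B)$ over the separable subalgebras of $A$; Bunke, Engel, and Land \cite{BEL21} use an $\infty$-categorical extension; Wulff \cite{Wul22} enlarges the asymptotic algebras of $E$-theory; and most recently Choi \cite{Cho26} replaces the operator of a Kasparov module by a net of operators. These constructions leave open whether a change is needed, that is, whether Kasparov's own groups admit a product.

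In this article we show that they do not, and that the two caveats have a common cause. Call a Kasparov $B$-$C$-module \emph{strict} if its operator commutes with $B$ exactly, rather than modulo compact operators (see Definition \ref{defn:strict}). Our main results are the following.
\begin{enumerate}[label=(\Roman*)]
\item Let $\fD$ be the algebra of pairs of bounded operators on $\ell^2$ with compact difference. For separable $B$ and $C$, the group $\KK(\fD\otimes B,C)$ consists of the strict $B$-$C$-modules modulo strict homotopy. For trivially graded algebras, this means in the odd case that
\[
\KK^1(\fD\otimes B,C)\simeq\big[C_0(\R)\otimes B,\,C\otimes\bK\big],
\]
the set of homotopy classes of $*$-homomorphisms. Consequently, the product may fail to exist, it may fail to be well-defined when it does exist, and Bott periodicity is false.
\item A class in $\KK(B,C)$ can be multiplied with all Kasparov $A$-$B$-modules, for all $A$, if and only if it has a strict representative. In that case the product has an elementary formula. In all other cases the product operator cannot be chosen independently of $A$, even if $A$ is required to be separable.
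\item The Kasparov product exists (and is unique and associative) for all algebras $A$ of density at most $\fm$ if and only if $\fm<\fb$. Here $\fb$ is the least size of a family of functions $\N\to\N$ without a common eventual upper bound. The same threshold governs the existence of unbounded or half-closed representatives.
\end{enumerate}

We stress that the failure is caused neither by noncommutativity nor by the operators involved. Let $A$ be the commutative algebra of pairs of bounded sequences in $C(\T)$ whose difference tends to zero. The number operator defines an unbounded Kasparov $A$-$C(\T)$-module with compact resolvent. We will see that its product with the Dirac operator of the circle is not represented by any Fredholm module over $A$, on any Hilbert space.

Several of our tools are adaptations of known ones. The rigidity behind (I) is a Hilbert module version of a theorem of Johnson and Parrott \cite{JP72}. Strict modules are related to graded homomorphisms as in Trout's description of $K$-theory \cite{Tro00}, and thereby to Segal's model of connective $K$-homology \cite{Seg77,DN90}. The positive half of (III) follows Higson's proof of the technical theorem \cite{Hig87} and Skandalis' treatment of the product \cite{Ska84}. The additional ingredient is to control a multiplier by a function $\N\to\N$, an idea familiar from the set theory of the Calkin algebra \cite{Far19}. We are not aware of an earlier proof that the product can fail for Kasparov's groups.

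The article is organised as follows. Section \ref{sec:prelim} recalls the necessary background and introduces strict modules. Section \ref{sec:double} contains (I) and (II): we state Theorem \ref{thm:main}, derive its consequences, and then prove it. Section \ref{sec:threshold} is devoted to (III), which is Theorem \ref{thm:threshold}. All results are proved in ZFC.

\subsection{Notation}

All $C^*$-algebras are $\Z_2$-graded (possibly trivially) and $\sigma$-unital, but they are only separable if we say so. Homomorphisms and commutators are graded, and tensor products of $C^*$-algebras are minimal. The density $\dens A$ is the least cardinality of a dense subset of $A$, and $[A,B]$ is the set of homotopy classes of $*$-homomorphisms.

Hilbert modules are graded and countably generated. As in \cite{Dun20}, the adjointable and the compact operators on a Hilbert $B$-module $E$ are denoted by $\End_B(E)$ and $\End_B^0(E)$, and the symbols $\sim$ and $\gtrsim$ stand for $=$ and $\geq$ modulo compact operators. If $A$ acts on $E$, then $T$ is \emph{locally compact} if $aT\sim0\sim Ta$ for all $a\in A$.

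We write $\bB$ and $\bK$ for the bounded and the compact operators on $\ell^2=\ell^2(\N)$, with basis $e_n$ and matrix units $e_{mn}$. The space $\hat H:=\ell^2\oplus\ell^2$ has even first summand and odd second summand, $\tau$ is the operator exchanging the summands, and $\hat\bK$ denotes the compact operators on $\hat H$.

\section{Preliminaries on $\KK$-theory}
\label{sec:prelim}

A \emph{Kasparov $A$-$B$-module} $(E,F)$ consists of a Hilbert $B$-module $E$ with a representation of $A$, and an odd self-adjoint $F\in\End_B(E)$ such that $[F,a]\sim0\sim a(F^2-1)$ for all $a\in A$. It is \emph{degenerate} if these operators vanish, and \emph{essential} if $AE$ is dense in $E$. A \emph{homotopy} is a Kasparov $A$-$C([0,1],B)$-module, and an \emph{operator-homotopy} is a norm-continuous path of operators $F$ for a fixed representation. The homotopy classes form the abelian group $\KK(A,B)$. Requiring $F=F^*$ does not affect this group \cite[\S17.4]{Bla98}. We put $\KK^1(A,B):=\KK(A,B\hot\C\mathrm{l}_1)$; for trivially graded algebras, its cycles are given by the same data without gradings.

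A \emph{half-closed module} $(\A,E,\D)$ \cite{Hil10} has instead an odd regular symmetric operator $\D$ with $(1+\D^*\D)^{-1}$ locally compact, and a dense $*$-subalgebra $\A\subset A$ whose elements map $\Dom\D^*$ into $\Dom\D$ and have bounded commutators with $\D$. It represents the class of its bounded transform $F_\D:=\D(1+\D^*\D)^{-\frac12}$. If $\D=\D^*$, it is an \emph{unbounded Kasparov module}.

\subsection{The Kasparov product}

Let $E_1$ be a Hilbert $B$-module, let $E_2$ be a Hilbert $C$-module on which $B$ acts, and let $E:=E_1\hot_BE_2$. We often write $T$ for $T\hot1$. For $\psi\in E_1$ we put $T_\psi\eta:=\psi\hot\eta$ and $\til T_\psi:=\left(\begin{smallmatrix}0&T_\psi\\T_\psi^*&0\end{smallmatrix}\right)$. Suppose $S\in\End_C(E_2)$ satisfies $[S,b]\sim0$ for all $b\in B$. Then $G\in\End_C(E)$ is an \emph{$S$-connection} (for $E_1$) if $[G\oplus S,\til T_\psi]\sim0$ for all $\psi\in E_1$. The following standard facts \cite{CS84,Ska84}, \cite[\S18.3]{Bla98} require no separability.
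\begin{enumerate}[label=(C\arabic*)]
\item $S$-connections exist. They are compatible with sums, products, adjoints, and the continuous functional calculus of self-adjoint operators. If $S$ is locally compact, then every $S$-connection is a $0$-connection.
\item $G$ is a $0$-connection if and only if $G(k\hot1)\sim0\sim(k\hot1)G$ for all $k\in\End_B^0(E_1)$.
\item If $G$ is an $S$-connection, then $[G,k\hot1]\sim0$ for all $k\in\End_B^0(E_1)$, and $[G,T\hot1]$ is a $0$-connection for all $T\in\End_B(E_1)$.
\end{enumerate}

\begin{defn}
\label{defn:product}
Let $(E_1,F_1)$ and $(E_2,F_2)$ be Kasparov $A$-$B$- and $B$-$C$-modules. A Kasparov $A$-$C$-module $(E_1\hot_BE_2,F)$ is a \emph{product} of these modules if $F$ is an $F_2$-connection and, for some $0\leq\kappa<2$, we have $a[F_1,F]a^*\gtrsim-\kappa aa^*$ for all $a\in A$.
\end{defn}

These are the Connes-Skandalis conditions, with the constant $\kappa$ allowed as in \cite{Dun20}. If $A$ is separable, products exist and define the Kasparov product $x\otimes_By$ \cite{CS84,Ska84}. For our non-existence results we use a much weaker notion, which places no restriction on the form of the representative.

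\begin{defn}
A \emph{weak product} of $x\in\KK(A,B)$ and $y\in\KK(B,C)$ is a class $w\in\KK(A,C)$ such that $\iota^*w=\iota^*x\otimes_By$ for every $*$-homomorphism $\iota\colon A_0\to A$ with $A_0$ separable.
\end{defn}

The class of a product is a weak product, since the conditions of Definition \ref{defn:product} pass from $A$ to $A_0$. We shall also use the following lemma, which holds for any $A$; for $\kappa>0$ see the comments after \cite[Definition 18.4.1]{Bla98}.

\begin{lem}[{\cite[Lemma 11]{Ska84}}]
\label{lem:Skandalis}
Two Kasparov modules $(E,F)$ and $(E,F')$ are operator-homotopic if, for some $0\leq\kappa<2$, we have $a[F,F']a^*\gtrsim-\kappa aa^*$ for all $a\in A$.
\end{lem}

\subsection{Two reductions}

\begin{lem}
\label{lem:shrink}
Let $(E,F)$ be a Kasparov $A$-$C$-module with $C$ separable. Let $E'\subset E$ be a closed graded submodule which is invariant under $A$ and $F$, and which contains the ranges of $[F,a]$ and $a(F^2-1)$ for all $a\in A$. Then $\til E:=\{\xi\in C([0,1],E):\xi(1)\in E'\}$, with the constant operator $F$, is a homotopy from $(E,F)$ to $(E',F|_{E'})$.
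\end{lem}
\begin{proof}
The module $\til E$ is separable and hence countably generated. Let $k$ be $[F,a]$ or $a(F^2-1)$. Then both $k$ and $k^*$ have range in $E'$. Since $k$ lies in the closure of $k\End^0_C(E)k$, it is a norm limit of sums of operators $|k\xi\ra\la k^*\eta|$. The constant functions $k\xi$ and $k^*\eta$ lie in $\til E$, so $k$ is compact on $\til E$.
\end{proof}

\begin{lem}[{cf.\ \cite[Proposition 18.3.6]{Bla98}}]
\label{lem:essential}
The group $\KK(A,C)$ is unchanged if we only admit essential modules and essential homotopies.
\end{lem}
\begin{proof}
By (C1)--(C3), a Kasparov module $(E,F)$ yields an essential Kasparov module $(A\hot_AE,G)$, where $G$ is an odd self-adjoint $F$-connection. A connection for the Hilbert $C([0,1],A^+)$-module $\{f:f(1)\in A\}$ gives a homotopy between the two. If we apply this construction to a homotopy with essential endpoints, then the operators at the endpoints change by $0$-connections for $A$. These are locally compact by (C2), so a straight line restores the original endpoints.
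\end{proof}

\subsection{Strict modules}

\begin{defn}
\label{defn:strict}
A Kasparov $B$-$C$-module $(E,G)$ is \emph{strict} if it is essential, $\|G\|\leq1$, and $[G,b]=0$ for all $b\in B$. We write $\KKs(B,C)$ for the semigroup of strict modules modulo the equivalence relation generated by strict homotopies.
\end{defn}

Multiplication by a strict module does not need the technical theorem.

\begin{prop}
\label{prop:formula}
Let $(E_1,F_1)$ be a Kasparov $A$-$B$-module, and let $(E_2,G)$ be a strict $B$-$C$-module. Then a product is given by
\begin{equation}
\label{eq:formula}
F:=1\hot G+F_1\hot(1-G^2)^{\frac12}.
\end{equation}
\end{prop}
\begin{proof}
Write $R:=(1-G^2)^{\frac12}$. Since $[G,b]=0$, the operators $1\hot G$ and $1\hot R$ are well-defined. Each $bR$ is compact, and hence so are $T_\psi R$ for $\psi\in E_1$ and $k\hot R$ for $k\in\End_B^0(E_1)$. All conditions now follow from
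\begin{align*}
F^2-1&=(F_1^2-1)\hot R^2,&[F,a]&=[F_1,a]\hot R,\\
FT_\psi-(-1)^{\deg\psi}T_\psi G&=T_{F_1\psi}R,&[F_1,F]&=2F_1^2\hot R\geq0.\qedhere
\end{align*}
\end{proof}

Let $\mS:=C_0(-1,1)$, graded by even and odd functions.

\begin{prop}[{cf.\ \cite{Tro00}}]
\label{prop:hom}
For separable $B$ and $C$, the formula $f\hot b\mapsto f(G)b$ induces a bijection $\KKs(B,C)\simeq[\mS\hot B,C\hot\hat\bK]$. If $B$ and $C$ are trivially graded, then likewise $\KKs(B,C\hot\C\mathrm{l}_1)\simeq[C_0(\R)\otimes B,C\otimes\bK]$.
\end{prop}
\begin{proof}
By the stabilisation theorem, $[\mS\hot B,C\hot\hat\bK]$ is the set of homotopy classes of pairs $(E,\varphi)$ with $\varphi\colon\mS\hot B\to\End_C^0(E)$, where a homotopy is such a pair over $C([0,1],C)$. A strict module gives a pair by the stated formula.

Conversely, given a pair, let $E_\varphi$ be the closed span of $\varphi(\mS\hot B)E$. On $E_\varphi$, the representation extends to the multiplier algebra. We obtain an essential action of $B$ and an operator $G$, the image of the function $t\mapsto t$, which form a strict module.

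Both constructions commute with the evaluation of homotopies. Their composites, in either order, replace $E$ by $E_\varphi$. By Lemma \ref{lem:shrink} (with $F=0$ for pairs, and $F=G$ for strict modules), this does not change the class. The second statement is proved in the same way without gradings.
\end{proof}

\section{The Kasparov product revisited}
\label{sec:double}

\begin{assumption}
\label{ass:sep}
Throughout this section, $B$ and $C$ are separable.
\end{assumption}

Consider the trivially graded unital $C^*$-algebra
\[
\fD:=\{(a_0,a_1)\in\bB\oplus\bB:a_0-a_1\in\bK\},
\]
which consists of all even operators on $\hat H$ that commute with $\tau$ modulo compact operators. We have a Kasparov $(\fD\otimes B)$-$B$-module and a $*$-homomorphism
\[
\delta_B:=(\hat H\hot B,\tau\hot1),\qquad j\colon B\to\fD\otimes B,\quad b\mapsto(e_{00},0)\otimes b.
\]
Compressing by the projection $(e_{00},0)$ shows that $j^*[\delta_B]=1_B$. Applying \eqref{eq:formula} to $\delta_B$ and to strict modules and strict homotopies, we obtain an additive map
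\[
\Phi\colon\KKs(B,C)\to\KK(\fD\otimes B,C),\qquad[E,G]\mapsto\big[\hat H\hot E,\;1\hot G+\tau\hot(1-G^2)^{\frac12}\big].
\]

\begin{thm}
\label{thm:main}
In the setting of Assumption \ref{ass:sep}, the map $\Phi$ is an isomorphism:
\[
\KK(\fD\otimes B,C)\simeq\KKs(B,C)\simeq[\mS\hot B,C\hot\hat\bK].
\]
Moreover, $j^*\circ\Phi$ is the forgetful map $\KKs(B,C)\to\KK(B,C)$.
\end{thm}

We postpone the proof to \S\ref{sec:proof} and turn to the consequences.

\begin{coro}
\label{coro:which}
For $y\in\KK(B,C)$, the following are equivalent:
\begin{enumerate}
\item $y$ is represented by a strict module;
\item some representative of $y$ has a product with every Kasparov $A$-$B$-module, for every $A$;
\item $[\delta_B]$ and $y$ have a weak product.
\end{enumerate}
If $B$ is trivially graded, the only such class in $\KK^1(B,\C)$ is zero. If $B$ is moreover unital, the only such classes in $\KK(B,\C)$ are the differences of finite-dimensional representations.
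\end{coro}
\begin{proof}
Proposition \ref{prop:formula} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. A weak product $w$ as in (3) satisfies $j^*w=1_B\otimes_By=y$, so (1) follows from Theorem \ref{thm:main}.

For a strict odd module $(H,G)$, the symmetry $S:=2\chi_{[0,1]}(G)-1$ commutes with $B$, and $S-G$ is the product of $1-G^2$ with a bounded Borel function of $G$. Thus $(H,G)$ is a locally compact perturbation of a degenerate module. In the even unital case, the same argument applies on the complement of the finite-dimensional invariant subspace $\ker G$.
\end{proof}

This has a consequence which concerns separable algebras only. A formula for the product in terms of $(E_1,F_1)$ and the $B$-$C$-module $(E_2,F_2)$, such as \eqref{eq:formula}, would produce a single operator that works for every left algebra.

\begin{coro}
\label{coro:noformula}
Suppose the class $y$ of $(E_2,F_2)$ has no strict representative. Then there is no operator on $(\hat H\hot B)\hot_BE_2$ which represents $[\delta_B|_{A_0}]\otimes_By$ for all separable subalgebras $A_0\subset\fD\otimes B$ simultaneously.
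\end{coro}
\begin{proof}
Such an operator would define a Kasparov module over $\fD\otimes B$, whose class would be a weak product of $[\delta_B]$ and $y$.
\end{proof}

\begin{coro}
\label{coro:failure}
\begin{enumerate}
\item Bott periodicity fails: for $A=\fD\otimes C_0(\R^2)$ we have $\KK(A,\C)=0$ and $\KK(A,C_0(\R^2))\neq0$. Hence there is no family of pairings $\KK(A,B)\times\KK(B,C)\to\KK(A,C)$, for separable $B$ and $C$, such that $x\cdot1_B=x$ and $(x\cdot y)\cdot y'=x\cdot(y\otimes_Cy')$.
\item Products are not well-defined on homotopy classes. Let $q\colon\mT\to C(\T)$ be the symbol map of the Toeplitz algebra, and let $q'(b)$ be the constant function with value $q(b)(1)$. Then $[q]=[q']$ in $\KK(\mT,C(\T))$, but $q_*[\delta_\mT]\neq q'_*[\delta_\mT]$.
\item For Fredholm modules over $\fD\otimes C([0,1])$, homotopy is strictly coarser than the relation generated by unitary equivalence, operator-homotopy, and addition of degenerate modules.
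\item The map $\KK(A,C)\to\KK_{\mathrm{sep}}(A,C)$ is in general neither injective nor surjective, even for unital $A$ and separable $C$.
\end{enumerate}
\end{coro}
\begin{proof}
(1) Let $B=C_0(\R^2)$. The class $[\delta_B]$ is non-zero, since $j^*[\delta_B]=1_B$. Identify $\mS\otimes B$ with $C_0(\R\times\R^2)$, graded by reflection in the first variable. A $*$-homomorphism $\varphi$ from this algebra to $\hat\bK$ is supported on a closed discrete set, which misses some point $p\in\{0\}\times\R^2$. Let $\rho_s$ be the dilation with centre $p$ and factor $1/s$. Then $f\mapsto\varphi(f\circ\rho_s)$, for $0<s\leq1$, is a path of graded homomorphisms which tends pointwise to zero as $s\to0$. Thus $\KK(A,\C)=0$ by Theorem \ref{thm:main}. Pairings as stated would give a bijection between the two groups, because $\C$ and $C_0(\R^2)$ are $\KK$-equivalent.

(2) The algebra $\mT$ is of type I, with $K_0(\mT)=\Z[1]$ and $K_1(\mT)=0$. Hence $[q]=[q']$ by the universal coefficient theorem \cite[\S23]{Bla98}. The two push-forwards are the images under $\Phi$ of the strict modules $(C(\T),0)$ defined by $q$ and $q'$. If they agreed, the corresponding homomorphisms $\mS\otimes\mT\to C(\T)\otimes\hat\bK$ would be homotopic.

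Any representation of $\mS\otimes\mT$ by compact operators is a direct sum of irreducible ones and a zero representation. As $\mT$ is unital, the irreducible summands are finite-dimensional, so they annihilate $\mS\otimes\bK$. The homotopy would therefore factor through $\mS\otimes C(\T)$. Then the identity of $C(\T)$ would have the same $\KK$-class as $b\mapsto b(1)1$, which is false on $K_1(C(\T))$.

(3) We use Proposition \ref{prop:normal} below. Given a Fredholm module $(E,F)$, compress it by the unit of the algebra and let $(E_0,G_0)$ be the associated strict module. Let $\nu(E,F)$ be the graded index of $G_0$ on the reducing subspace $\{\xi\in E_0:b\xi=b(0)\xi\text{ for all }b\in C([0,1])\}$. The integer $\nu$ is additive. It is invariant under operator-homotopy, because $F\mapsto G_0$ is contractive. It vanishes on degenerate modules, for which $V=0$ and so $G_0^2=1$. The images under $\Phi$ of the evaluations at $0$ and at $1$ are homotopic, but they have $\nu=1$ and $\nu=0$ respectively.

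(4) The class $q_*[\delta_\mT]-q'_*[\delta_\mT]$ vanishes on all separable subalgebras. If $y$ is the class of the Dirac operator on $\T$, then the compatible family $([\delta_{C(\T)}|_{A_0}]\otimes y)_{A_0}$ has no preimage, by Corollary \ref{coro:which}.
\end{proof}

For commutative algebras, the loss of periodicity takes a familiar form. Let $k_*$ denote connective $K$-homology. By \cite{Seg77,DN90}, we have $[C_0(Y\setminus\{*\}),C_0(\R^n)\otimes\bK]\simeq\til k_n(Y)$ for every finite connected pointed CW complex $Y$ and every $n\geq1$. Taking $Y=S^1\wedge X_+$, we obtain the following from Theorem \ref{thm:main} and Proposition \ref{prop:hom}.

\begin{coro}
For a finite CW complex $X$ and $n\geq1$, we have
\[
\KK^1\big(\fD\otimes C(X),C_0(\R^n)\big)\simeq k_{n-1}(X).
\]
\end{coro}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We first describe all representations of $\fD$, and then all Kasparov operators on them. We regard $\bB$ as the diagonal subalgebra of $\fD$, and we write $P_n:=\sum_{m<n}e_{mm}\in\bB$.

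\begin{lem}
\label{lem:normal}
Let $E$ be a Hilbert $C$-module with a unital representation of $\fD$. Put $E_0:=(e_{00},0)E$ and $E_1:=(0,e_{00})E$. Then $E\simeq\ell^2\otimes(E_0\oplus E_1)$, where $(a_0,a_1)$ acts as $a_i\otimes1$ on $\ell^2\otimes E_i$.
\end{lem}
\begin{proof}
For a positive functional $\omega$ on $C$, let $E_\omega$ be the Hilbert space obtained from the form $\omega(\la\cdot|\cdot\ra)$ on $E$. It is separable, because $E$ is. On the orthogonal complement of $\bK E_\omega$, the unital representation of $\bB$ factors through the Calkin algebra. The latter is simple and contains uncountably many mutually orthogonal non-zero projections, so this complement is zero.

Hence, for each $\xi\in E$, the functions $\omega\mapsto\omega(\la\xi|(1-P_n)\xi\ra)$ decrease pointwise to zero on the weak-$*$ compact set of positive functionals of norm at most $1$. By Dini's theorem they converge uniformly, which means that $P_n\xi\to\xi$ in norm. Therefore
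\[
e_m\otimes(\xi_0,\xi_1)\mapsto(e_{m0},0)\xi_0+(0,e_{m0})\xi_1
\]
defines a unitary. It intertwines the essential representations of the ideal $\bK\oplus\bK$, and hence the representations of $\fD$.
\end{proof}

The next lemma is our version of the Johnson-Parrott theorem \cite{JP72}. We denote the matrix entries of an operator $T$ on $\ell^2\otimes E'$ by $T_{mn}\in\End_C(E')$. Since $\|(1-P_n)k\|\to0$ for compact $k$, an operator $1\otimes G$ is compact only if $G=0$.

\begin{lem}
\label{lem:JP}
Suppose $T\in\End_C(\ell^2\otimes E')$ satisfies $[T,x\otimes1]\sim0$ for all $x\in\bB$. Then $G:=\lim_nT_{nn}$ exists in norm, and $T\sim1\otimes G$.
\end{lem}
\begin{proof}
For a finite interval $I\subset\N$, write $Q_I:=\sum_{m\in I}e_{mm}$. Let $\varepsilon_n$ be the supremum of $\|Q_I[T,x]Q_I\|$ over all finite intervals $I\subset[n,\infty)$ and all contractions $x\in Q_I\bB Q_I$. We claim that the decreasing sequence $\varepsilon_n$ tends to zero. Otherwise there are disjoint intervals $I_r$ and contractions $x_r\in Q_{I_r}\bB Q_{I_r}$ for which $\|Q_{I_r}[T,x_r]Q_{I_r}\|$ stays away from zero. For $x:=\bigoplus_rx_r\in\bB$ we have $Q_{I_r}[T,x]Q_{I_r}=Q_{I_r}[T,x_r]Q_{I_r}$, which contradicts the compactness of $[T,x]$.

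Let $I\subset[n,\infty)$. The average of $uQ_ITQ_Iu^*$ over the unitary group of $Q_I\bB Q_I$ has the form $Q_I\otimes G_I$, and
\[
\|Q_ITQ_I-Q_I\otimes G_I\|\leq\varepsilon_n.
\]
In particular $\|T_{mm}-G_I\|\leq\varepsilon_n$ for $m\in I$. Hence $\|T_{mm}-T_{m'm'}\|\leq2\varepsilon_n$ for all $m,m'\geq n$, so that $G$ exists and $\|G-G_I\|\leq3\varepsilon_n$. Letting $I$ increase to $[n,\infty)$, we find for $R:=T-1\otimes G$ that $\|(1-P_n)R(1-P_n)\|\leq4\varepsilon_n$.

Finally, let $v\in\bB$ be an isometry with range projection $1-P_n$. Then $R=v^*vR\sim v^*Rv$. So the distance from $R$ to the compact operators is at most $4\varepsilon_n$, for every $n$.
\end{proof}

\begin{prop}
\label{prop:normal}
Let $(E,F)$ be an essential Kasparov $(\fD\otimes B)$-$C$-module, decomposed as in Lemma \ref{lem:normal}. Then $F_{nn}$ converges strongly to an odd self-adjoint unitary
\[
G=\mattwo{G_0}{V^*}{V}{G_1}\quad\text{on }E_0\oplus E_1,
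\]
and $F-1\otimes G$ is locally compact. For all $b\in B$ we have $[G,b]=0$ and $Vb\sim0$. In particular, $(E_0,G_0)$ is a strict $B$-$C$-module.
\end{prop}
\begin{proof}
The representation consists of a unital representation of $\fD$ and an essential representation of $B$ which commute. Thus $b\in B$ acts as $1\otimes b$, and preserves $E_0$ and $E_1$. For homogeneous $b$ and $x\in\bB$, we have
\[
F(1\otimes b)(x\otimes1)\sim(-1)^{\deg b}(x\otimes b)F\sim(x\otimes1)F(1\otimes b).
\]
So Lemma \ref{lem:JP} applies to $F(1\otimes b)$, and $F_{nn}b$ converges in norm. As $B$ acts essentially, the bounded sequence of odd self-adjoint operators $F_{nn}$ converges strongly to an odd self-adjoint operator $G$. By the same lemma, $F(1\otimes b)\sim1\otimes Gb$.

Hence $F-1\otimes G$ is locally compact, and $(E,1\otimes G)$ is again a Kasparov module. The operators $1\otimes[G,b]$ and $1\otimes b(G^2-1)$ are then compact, and therefore zero. Since $Vb$ is a matrix entry of the commutator of $1\otimes G$ with $(e_{00},0)\otimes b$, it is compact. The last statement follows from $1-G_0^2=V^*V$.
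\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
The assignment $(E,F)\mapsto(E_0,G_0)$ of Proposition \ref{prop:normal} respects unitary equivalence. It also applies over the separable algebra $C([0,1],C)$, where it commutes with evaluation at the endpoints. By Lemma \ref{lem:essential}, it induces a map
\[
\Psi\colon\KK(\fD\otimes B,C)\to\KKs(B,C).
\]
Applied to the module defining $\Phi[E,G]$, the assignment returns $(E,G)$. Thus $\Psi\circ\Phi$ is the identity. Compression by $(e_{00},0)$ also shows that $j^*\Phi[E,G]=[E,G]$ in $\KK(B,C)$.

To see that $\Phi\circ\Psi$ is the identity, it now suffices to show that $(E_0,G_0)$ determines the class of $(E,F)$. By Proposition \ref{prop:normal} we may assume $F=1\otimes G$. From $G^2=1$ we obtain
\begin{equation}
\label{eq:dilation}
V^*V=1-G_0^2,\qquad G_1V=-VG_0.
\end{equation}
Hence $E':=\ell^2\otimes(E_0\oplus\overline{VE_0})$ is invariant under $F$ and under $\fD\otimes B$. The commutator of $F$ with $(a_0,a_1)\otimes b$ is off-diagonal, with entries $(a_0-a_1)\otimes Vb$ and $(a_1-a_0)\otimes V^*b$, so its range lies in $E'$. By Lemma \ref{lem:shrink}, $(E,F)$ is homotopic to $(E',F|_{E'})$.

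By \eqref{eq:dilation}, the map $V\xi\mapsto(1-G_0^2)^{\frac12}\xi$ extends to an odd unitary from $\overline{VE_0}$ onto the closed range of $(1-G_0^2)^{\frac12}$. It carries $V$ to $(1-G_0^2)^{\frac12}$, $G_1$ to $-G_0$, and homogeneous $b\in B$ to $(-1)^{\deg b}b$. So $(E',F|_{E'})$ is determined up to unitary equivalence by $(E_0,G_0)$.
\end{proof}

\section{The exact range of the Kasparov product}
\label{sec:threshold}

A family $\mF\subset\N^\N$ is \emph{unbounded} if for every $g\in\N^\N$ there is an $f\in\mF$ with $f(n)>g(n)$ for infinitely many $n$. The least cardinality $\fb$ of such a family satisfies $\aleph_1\leq\fb\leq2^{\aleph_0}$, and Martin's axiom implies $\fb=2^{\aleph_0}$ (see \cite{Bla10}).

\begin{thm}
\label{thm:threshold}
For an infinite cardinal $\fm$, the following are equivalent.
\begin{enumerate}
\item We have $\fm<\fb$.
\item If $\dens A\leq\fm$, then every Kasparov $A$-$B$-module has a product with every Kasparov $B$-$C$-module. The product is unique up to operator-homotopy, and it induces a bilinear pairing of $\KK$-groups. If also $\dens B\leq\fm$, then $(x_1\otimes_Bx_2)\otimes_Cx_3=x_1\otimes_B(x_2\otimes_Cx_3)$.
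\item If $A$ is unital and commutative with $\dens A\leq\fm$, then every unbounded Kasparov $A$-$C(\T)$-module has a weak product with the Dirac operator of the circle.
\item If $\dens A\leq\fm$, then every class in $\KK(A,B)$ is represented by an unbounded Kasparov module.
\item If $A$ is unital with $\dens A\leq\fm$, then every class in $\KK(A,\C)$ is represented by a half-closed module.
\end{enumerate}
\end{thm}

\begin{coro}
For $\fm=\aleph_1$, each of the statements \textup{(2)--(5)} is false under the continuum hypothesis, and true under Martin's axiom with $2^{\aleph_0}>\aleph_1$. They are therefore independent of ZFC, provided ZFC is consistent.
\end{coro}

\begin{remark}
The recognition theorems in \cite{Kuc97} and \cite{Dun20} use the separability of $A$ only to invoke the Connes-Skandalis theorem. By Theorem \ref{thm:threshold}, they remain valid for $\dens A<\fb$. By Corollary \ref{coro:failure}, the class of a module satisfying the Connes-Skandalis conditions is for general $A$ no longer determined by the classes of the factors.
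\end{remark}

The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are clear. We prove (1)$\Rightarrow$(2) and (1)$\Rightarrow$(4) in \S\ref{sec:positive}, and we prove (3)$\Rightarrow$(1) and (5)$\Rightarrow$(1) in \S\ref{sec:counter}.

\subsection{The technical theorem}

We say that an estimate holds \emph{eventually} if it holds for all $n$ beyond some bound, where the bound may depend on the operators in the estimate.

\begin{lem}
\label{lem:approx}
Let $I$ be a graded $C^*$-subalgebra of $\End_C(E)$ with an even strictly positive element $h$, and let $\varepsilon_n>0$. Suppose we are given fewer than $\fb$ contractions $d\in\End_C(E)$ with $[d,I]\subset I$, and fewer than $\fb$ sequences $k=(k_n)$ in $I$. Then $I$ has an approximate unit $u_n\in C^*(h)$, with $0\leq u_n\leq1$ and $u_{n+1}u_n=u_n$, such that for each $d$ and each $k$ we eventually have
\[
\|[u_n,d]\|\leq\varepsilon_n,\qquad\|(1-u_n)k_n\|\leq\varepsilon_n.
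\]
\end{lem}
\begin{proof}
We may assume that the set of contractions is closed under adjoints. Let $\rho$ be a continuous non-decreasing function with $\rho=0$ on $[0,1]$ and $\rho=1$ on $[2,\infty)$. Then $c_r:=\rho(2^rh)$ is an approximate unit with $c_lc_r=c_r$ for $l>r$. For $l>r$ we thus have $(1-c_l)dc_r=(1-c_l)[d,c_r]$, and this tends to zero as $l\to\infty$. So we can choose $\phi_d,\phi_k\in\N^\N$ such that
\[
\|(1-c_l)dc_r\|\leq2^{-r}\ \text{ for }l\geq\phi_d(r),\qquad\|(1-c_l)k_n\|\leq\varepsilon_n\ \text{ for }l\geq\phi_k(n).
\]
There are fewer than $\fb$ of these functions, so they have a common eventual upper bound $\phi$, and we may assume $\phi(r)>r$ for all $r$. Put $l_0:=0$, $l_{i+1}:=\phi(l_i)$, and $w_i:=c_{l_i}$, and note that $l_i\geq i$. Choose integers $m_n\geq\max\{\phi(n),9\varepsilon_n^{-2}\}$ with $m_{n+1}\geq2m_n$, and define
\[
u_n:=\frac1{m_n}\sum_{i=m_n}^{2m_n-1}w_i.
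\]
Only the commutator estimate remains to be checked. Let $x_i(d):=(1-w_i)dw_i$. For all sufficiently large $i$ and all $i'>i$, we have
\[
\|x_{i'}(d)^*x_i(d)\|=\|w_{i'}d^*(1-w_{i'})dw_i\|\leq2^{-i}.
\]
For large $m$ it follows that
\[
\Big\|\frac1m\sum_{i=m}^{2m-1}x_i(d)\Big\|^2\leq\frac1m+2^{-m}\leq\frac2m.
\]
Since $[d,w_i]=x_i(d)-x_i(d^*)^*$, we eventually have $\|[u_n,d]\|\leq3m_n^{-1/2}\leq\varepsilon_n$.
\end{proof}

Eventual estimates are enough for Higson's argument \cite{Hig87}.

\begin{prop}
\label{prop:KTT}
Let $I\subset\End_C(E)$ be a $\sigma$-unital graded $C^*$-subalgebra. Let $\Delta,Z\subset\End_C(E)$ be sets of cardinality less than $\fb$, such that $[\Delta,I]\subset I$ and $IZ\subset\End^0_C(E)$. Then there are even $M,N\geq0$ with $M+N=1$, such that $MI$, $NZ$, and $[N,\Delta]$ consist of compact operators.
\end{prop}
\begin{proof}
We may assume that $\Delta$ and $Z$ consist of contractions. Let $h\in I$ be an even strictly positive contraction. By Lemma \ref{lem:approx}, there are $u_n\in I$ such that eventually $\|(1-u_n)h\|\leq2^{-n}$ and $\|[u_n,d]\|\leq2^{-n}$, for each $d\in\Delta$.

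We apply the lemma again, to $\End^0_C(E)$, to obtain an approximate unit $v_n$. Put $v_{-1}:=0$ and $\chi_n:=(v_n-v_{n-1})^{\frac12}$. The square root is a uniform limit of polynomials on $[0,1]$. So, by taking the $\varepsilon_n$ small enough, we can ensure that eventually
\[
\|[\chi_n,d]\|\leq2^{-n}\quad(d\in\Delta\cup Z\cup\{h\}),\qquad\|(1-v_{n-1})u_nz\|\leq4^{-n}\quad(z\in Z).
\]
The second estimate implies $\|\chi_nu_nz\|\leq2^{-n}$, because $\chi_n^2\leq1-v_{n-1}$. The strictly convergent series
\[
N:=\sum_n\chi_nu_n\chi_n,\qquad M:=\sum_n\chi_n(1-u_n)\chi_n
\]
define even positive operators with sum $1$. In the resulting series for $Mh$, $Nz$, and $[N,d]$, the $n$-th term is compact, and its norm is eventually at most $3\cdot2^{-n}$. Hence these operators are compact. Since $hI$ is dense in $I$, this completes the proof.
\end{proof}

By functional calculus, the same conclusions hold for all positive powers of $M$ and $N$.

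\subsection{Algebras of density less than $\fb$}
\label{sec:positive}

In this subsection we assume $\dens A\leq\fm<\fb$. We fix a self-adjoint set $\mX\subset A$ of fewer than $\fb$ homogeneous contractions, whose linear span is dense. The first proof follows \cite{CS84,Ska84}, and we include it to exhibit the sets to which Proposition \ref{prop:KTT} is applied.

\begin{proof}[\textbf{Proof of (1)$\Rightarrow$(2)}]
\emph{Existence.} Let $G$ be an odd self-adjoint $F_2$-connection on $E=E_1\hot_BE_2$, and put
\[
I:=\End_B^0(E_1)\hot1+\End^0_C(E),\quad\Delta:=\mX\cup\{F_1,G\},\quad Z:=[G,\mX]\cup\{G^2-1,[G,F_1]\}.
\]
By (C1)--(C3), $Z$ consists of $0$-connections and Proposition \ref{prop:KTT} applies. Define
\begin{equation}
\label{eq:mix}
G^\sharp:=M^{\frac14}F_1M^{\frac14}+N^{\frac14}GN^{\frac14}\sim M^{\frac12}F_1+N^{\frac12}G.
\end{equation}
For $a\in\mX$, and hence for all $a\in A$, we have
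\begin{align*}
a\big((G^\sharp)^2-1\big)&\sim Ma(F_1^2-1)+aN(G^2-1)+aM^{\frac12}N^{\frac12}[F_1,G]\sim0,\\
[G^\sharp,a]&\sim M^{\frac12}[F_1,a]+N^{\frac12}[G,a]\sim0.
\end{align*}
Since $M$ is a $0$-connection, $G^\sharp$ is an $F_2$-connection. Finally, $[F_1,G^\sharp]\sim2M^{\frac14}F_1^2M^{\frac14}\geq0$. So $G^\sharp$ is a product, with $\kappa=0$.

\emph{Uniqueness.} Let $F$ and $F'$ be products, with a common constant $\kappa$. We take $G=F$ above, and we add $F'$ to $\Delta$ and the $0$-connection $F-F'$ to $Z$. Then
\[
a[F',G^\sharp]a^*\sim M^{\frac14}a[F',F_1]a^*M^{\frac14}+2aN^{\frac12}a^*\gtrsim-\kappa aM^{\frac12}a^*\geq-\kappa aa^*,
\]
and the same holds for $F$. By Lemma \ref{lem:Skandalis}, both are operator-homotopic to $G^\sharp$. Taking the product with a homotopy in either variable yields a homotopy of products. The pairing is therefore well-defined on classes, and it is clearly additive in each variable.

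\emph{Associativity.} Let $(E_i,F_i)$ represent $x_i$. Choose products $(E_{12},F_{12})$ and $(E_{23},F_{23})$ with $\kappa=0$, and let $G$ be a product of $F_1$ and $F_{23}$ on $E=E_1\hot_BE_{23}=E_{12}\hot_CE_3$. Since $T_{\psi\hot\eta}=T_\psi T_\eta$, the operator $G$ is an $F_3$-connection for $E_{12}$.

For $\psi\in E_1$, the commutator $[F_{12}\oplus F_2,\til T_\psi]$ is compact on $E_{12}\oplus E_2$. After tensoring with $E_3$, it commutes with $G\oplus F_{23}$ modulo compact operators, by (C3). By the Jacobi identity, $T:=[G,F_{12}]$ is then an $[F_{23},F_2]$-connection for $E_1$. The positivity condition for $F_{23}$ says that the negative part of $[F_{23},F_2]$ is locally compact. So the negative part $T_-$ of $T$ is a $0$-connection for $E_1$, by (C1).

We now form \eqref{eq:mix} after adding $\End^0_C(E_{12})\hot1$ to $I$, $F_{12}$ to $\Delta$, and $T_-$ to $Z$. We still have $[\Delta,I]\subset I$ by (C3). Moreover, $IZ$ still consists of compact operators, because $I\cdot(\End_B^0(E_1)\hot1)$ is dense in $I$. As before, $G^\sharp$ is a product of $F_1$ and $F_{23}$. It is also an $F_3$-connection, since $M$ is now a $0$-connection for $E_{12}$. Finally,
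\[
a[F_{12},G^\sharp]a^*\sim M^{\frac14}a[F_{12},F_1]a^*M^{\frac14}+aN^{\frac14}T_+N^{\frac14}a^*\gtrsim0,
\]
because $a[F_{12},F_1]a^*$ is positive modulo $\End^0_C(E_{12})\hot1\subset I$. Thus $G^\sharp$ is a product of $F_{12}$ and $F_3$ as well.
\end{proof}

\begin{proof}[\textbf{Proof of (1)$\Rightarrow$(4)}]
We adapt the construction of \cite{BJ83}. Every class has a representative $(E,F)$ with $F^2=1$ \cite[\S17.6]{Bla98}. If $h_0\in\End_B^0(E)$ is even and strictly positive, then so is $h:=h_0+Fh_0F$, and $h$ commutes with $F$. By Lemma \ref{lem:approx}, there is an approximate unit $u_n\in C^*(h)$ such that, for each $a\in\mX$, eventually
\[
\|[u_n,a]\|\leq2^{-n},\qquad\|(1-u_n)[F,a]\|\leq2^{-n}.
\]
Put $L_n:=1+\sum_{i\leq n}(1-u_i)$. The $L_n$ are functions of $h$. By the construction of the $u_n$, these functions increase to a continuous function on $(0,\infty)$ which tends to infinity at $0$. This function defines a positive regular self-adjoint operator $L$ with compact inverse, which commutes with $F$. A vector $\xi$ lies in $\Dom L$ if and only if $L_n\xi$ converges, and the limit is then $L\xi$.

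For $a\in\mX$, the sequences $[L_n,a]$ and $L_n[F,a]$ converge in norm. Hence $a$ preserves $\Dom L$ and has bounded commutator with $\D:=LF$. So $\D$ defines an unbounded Kasparov module for the $*$-algebra generated by $\mX$, and $F_\D=F(1+L^{-2})^{-\frac12}\sim F$.
\end{proof}

\subsection{Counterexamples of density $\fb$}
\label{sec:counter}

We fix an unbounded family $\mF\subset\N^\N$ of cardinality $\fb$, and we may assume that its members are strictly increasing. The algebras below have density at most $\fb$, so the next two propositions complete the proof of Theorem \ref{thm:threshold}.

Let $z$ be the coordinate function on $\T$. In the direct sum of two copies of $\ell^\infty(\N,C(\T))$, let $j_n(b)$ be the element with entry $b\in C(\T)$ at position $n$ of the first copy and zeros elsewhere. For $f\in\mF$, let $w_f$ be the element which equals $(z^{f(n)})_n$ in both copies. Let $A_\mF$ be the unital commutative $C^*$-algebra generated by all $j_n(b)$ and all $w_f$. It acts diagonally on $\hat H\otimes C(\T)$, where we consider
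\[
\D_1:=\mattwo{0}{\mathcal N}{\mathcal N}{0}\otimes1,\qquad\mathcal Ne_n:=ne_n.
\]
The operator $\D_1$ has compact resolvent, commutes with each $w_f$, and has bounded commutator with each $j_n(b)$. So it defines an unbounded Kasparov module, whose class $x\in\KK(A_\mF,C(\T))$ satisfies $j_n^*x=1_{C(\T)}$ for every $n$.

\begin{prop}
\label{prop:commutative}
The class $x$ has no weak product with the class $y\in\KK^1(C(\T),\C)$ of the Dirac operator.
\end{prop}
\begin{proof}
Suppose that the odd Fredholm module $(H,F)$ represents a weak product, so that $j_n^*[H,F]=y$ for all $n$. Let $p_n:=j_n(1)$. On $p_nH$ we have the unitary $U_n:=j_n(z)$ and the operator $F_n:=p_nFp_n$. We claim that there is an integer $g(n)$ such that
\begin{equation}
\label{eq:winding}
\|[F_n,U_n^m]\|\geq1\qquad\text{for all }m>g(n).
\end{equation}
Let $P$ be the non-negative spectral projection of $F_n$. Since $F_n^2\sim1$, we can write $F_n=(2P-1)+R+R'$, where $R$ has finite rank and $\|R'\|\leq\frac12$. Let $g(n)$ be twice the rank of $R$, and let $m>g(n)$. The index of $PU_nP$ is the pairing of $y$ with $z$, which is $\pm1$. Hence, for $W=U_n^m$ or $W=U_n^{-m}$, the kernel of $PWP$ in the range of $P$ has dimension at least $m$. It therefore contains a unit vector $\xi$ with $R\xi=RW\xi=0$. We then have $[2P-1,W]\xi=-2W\xi$ and $[R,W]\xi=0$, so that $\|[F_n,W]\xi\|\geq1$. Since $\|[F_n,W]\|=\|[F_n,W^*]\|$, this proves \eqref{eq:winding}.

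Choose $f\in\mF$ with $f(n)>g(n)$ for infinitely many $n$. For these $n$, the operator
\[
p_n[F,w_f]p_n=\big[F_n,U_n^{f(n)}\big]
\]
has norm at least $1$. As the projections $p_n$ are mutually orthogonal, $[F,w_f]$ is not compact, which is a contradiction.
\end{proof}

\begin{remark}
Admitting modules which are not countably generated does not restore the product, since the above proof does not use that $H$ is separable. In fact, for such modules the product fails in density $\aleph_1$ without any set-theoretic hypothesis. To see this, replace the index set $\N$ by $\omega_1$ and $\D_1$ by $\tau\otimes1$. Let $\mF$ consist of functions $f_\alpha\colon\omega_1\to\N$, for $\alpha<\omega_1$, such that $f_\alpha$ is injective on $\alpha$. Any $g\colon\omega_1\to\N$ is constant on an infinite subset of some $\alpha<\omega_1$, and then $f_\alpha>g$ at infinitely many points. The proof of Proposition \ref{prop:commutative} applies without further change.
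\end{remark}

For $f\in\mF$, let $v_f\in\bB\subset\fD$ be the isometry $e_n\mapsto e_{f(n)}$. Let $A'_\mF\subset\fD$ be the unital $C^*$-algebra generated by $\bK\oplus0$ and all $v_f$.

\begin{prop}
The restriction of $[\delta_\C]$ to $A'_\mF$ is not represented by a half-closed module.
\end{prop}
\begin{proof}
Suppose $(\A,H,\D)$ represents this class. Since $j^*[\delta_\C]=1$, there is a unit vector $\xi$ in the range of $(e_{00},0)$. The vectors $\xi_n:=(e_{n0},0)\xi$ are orthonormal, and $v_f\xi_n=\xi_{f(n)}$.

For $r\geq1$, the contractions $h_r:=(1+r^{-2}\D^*\D)^{-1}$ are locally compact, and they converge strongly to $1$ as $r\to\infty$. For $a\in\A$ and $\eta,\zeta\in H$, we have
\[
\la\eta|[h_r,a]\zeta\ra=r^{-2}\Big(\big\la[\D,a^*]h_r\eta\,\big|\,\D h_r\zeta\big\ra-\big\la\D h_r\eta\,\big|\,[\D,a]h_r\zeta\big\ra\Big).
\]
As $\|\D h_r\|\leq r/2$, we find that $\|[h_r,a]\|\to0$ for all $a\in\A$, and hence for all $a\in A'_\mF$.

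For each $n$, choose $r_n>n$ with $\|h_{r_n}\xi_n-\xi_n\|<\frac13$. By local compactness, there is an integer $g(n)$ such that $\|h_{r_n}\xi_m\|<\frac13$ for all $m>g(n)$. Choose $f\in\mF$ with $f(n)>g(n)$ for infinitely many $n$. For these $n$ we obtain
\[
\|[h_{r_n},v_f]\xi_n\|\geq\|v_fh_{r_n}\xi_n\|-\|h_{r_n}\xi_{f(n)}\|>\tfrac13,
\]
which contradicts $\|[h_r,v_f]\|\to0$.
\end{proof}

\end{document}
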